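\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algpseudocode}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\toP}{\stackrel{(P)}{\longrightarrow}}
\newcommand{\orth}{\operatorname{orth}}
\algnewcommand\INPUT{\item[\textbf{Input:}]}
\algnewcommand\OUTPUT{\item[\textbf{Output:}]}

\title{A Second Moment Proof that Sparse Graphons Can Be Learned\\ above the Kesten--Stigum Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbe, Li and Sly showed that the part of a graphon lying above the Kesten--Stigum threshold can be estimated efficiently from one graph of constant expected degree. Their proof rests on the spectral theory of the non-backtracking matrix and on a multivariate moment problem. This paper gives a short, self-contained proof that uses neither. The estimator is a different one. It alternates short non-backtracking walks with fresh held-out edges, and then reads the graphon off vertices of unusually high degree. The analysis reduces to first and second moments. The running time is $O(n\log n)$, and the eigenvalues need not be simple.
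\end{abstract}

\section{Introduction}
A graphon is a symmetric measurable function $Q:[0,1]^2\to\R_+$. It generates a sparse graph $G=([n],E)$ as follows. The vertices receive hidden labels $X=(X_1,\dots,X_n)$, i.i.d.\ uniform on $[0,1]$, and given the labels the edges appear independently with
\[
\mathbb{P}(\{u,v\}\in E\mid X)=Q(X_u,X_v)/n .
\]
Step functions $Q$ give the stochastic block models (SBMs). The task is to estimate $Q$ from $G$.

When the edge probabilities are scaled so that the degrees diverge, consistent estimators and their rates are well understood \cite{GLZ,KTV,BCCG}. At constant degree there is a phase transition. For two symmetric communities, the parameters can be estimated above the Kesten--Stigum (KS) threshold and not below it \cite{MNS15}. Above it, the communities can be detected efficiently, for two communities \cite{Mas,MNS18} and for more \cite{BLM,AS}. Abbe, Li and Sly \cite{ALS} treated general bounded graphons with constant expected degree. They showed how to learn the projection of $Q$ on all eigenvalues above the threshold, provided that these are simple.

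The proof in \cite{ALS} has two parts. The first carries over to graphons the theorem of Bordenave, Lelarge and Massouli\'e \cite{BLM} on the non-backtracking matrix of \cite{Krz}. That theorem requires a high trace computation on tangle-free graphs, a coupling with branching processes and non-Hermitian perturbation theory. The same is true of its extension to inhomogeneous graphs \cite{SM}. The second part estimates the joint moments of the eigenfunctions by star counts, and inverts them with a mollifier and Legendre polynomials. Recent works describe the informative eigenvectors of SBMs by local formulas \cite{HHMRS,DM}, but they build on earlier theorems about the outlying eigenvalues.

This paper replaces both parts. If every round of a power iteration uses fresh edges, the noise has to be controlled only on a few vectors that are independent of it. A variance computation does this, so no sharp operator norm bound is needed. The moment problem disappears because the vertices of high degree form a uniform sample of the labels, and their many neighbors reveal the values of the eigenfunctions there.

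Several ingredients come from earlier work. The closest is a suggestion of Abbe and Sandon \cite[Section 3.8]{AS}. To avoid tangles, they propose dividing the edges into one large and several small classes, and counting non-backtracking walks that use the small classes periodically. Our iteration is of this form, and we know of no previous analysis of it. We analyze it as a noisy power method \cite{HP} with fresh samples, as is done in matrix completion \cite{JNS}. Vertices of high degree are used in \cite{MNS16} to align partitions and in \cite[Section 9.3]{CS} to estimate the error rates of a partition. Our final formula is a Nystr\"om approximation \cite{WS}. The second moment of walk sums goes back to \cite{KS}, and estimating eigenvalues by cycle counts to \cite{MNS15}. The sorting argument in Section~\ref{s:final} follows \cite{ALS}. No result of these papers is used in the proofs.

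\section{Main Results}
The labels are hidden, so $Q$ is identifiable only up to relabeling.
\begin{defn}
For a measure preserving map $\phi$ of $[0,1]$, write $Q^\phi(x,y)=Q(\phi(x),\phi(y))$. Set $\delta_2(Q,Q')=\inf_{\phi_1,\phi_2}\|Q^{\phi_1}-Q'^{\phi_2}\|_2$.
\end{defn}

The two assumptions are those of \cite{ALS}. As there, the bound $M$ is an input of the algorithm.

\medskip
\noindent\textbf{Assumption 1.} $Q(x,y)\le M<\infty$ for all $x,y$.

\noindent\textbf{Assumption 2.} There is a number $q$ such that $\int_0^1Q(x,y)\,dy=q$ for all $x$.
\medskip

The integral operator with kernel $Q$, also written $Q$, has eigenvalues $q=\mu_1\ge|\mu_2|\ge\cdots$ and orthonormal eigenfunctions $f_i$. Put $Q_r(x,y)=\sum_{i\le r}\mu_if_i(x)f_i(y)$.

\begin{thm}\label{t:main}
Suppose that Assumptions 1 and 2 hold, and let $r_0$ be the number of indices $i$ with $|\mu_i|>\sqrt{\mu_1}$. Given only $G$ and $M$, Algorithm~\ref{alg} below returns $\hat Q$ with
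\[
\delta_2(\hat Q,Q_{r_0})\toP0\qquad(n\to\infty).
\]
With high probability it uses $O(n\log n)$ arithmetic operations.
\end{thm}

\begin{rmk}
The main theorem of \cite{ALS} is phrased in terms of the algorithm of that paper. Theorem~\ref{t:main} gives the same conclusion and running time for a different algorithm, and this change is what shortens the proof. We prove nothing about the spectrum of the non-backtracking matrix.
\end{rmk}

\begin{cor}\label{c:1}
If in addition $|\mu_i|>\sqrt{\mu_1}$ for every nonzero $\mu_i$, then $\delta_2(\hat Q,Q)\toP0$.
\end{cor}

\begin{cor}\label{c:2}
Let $Q$ satisfy Assumptions 1 and 2, and let $\hat Q_h$ be the output on a graph drawn from $hQ$, with bound $hM$. Then $\delta_2(\hat Q_h/h,Q)\le\epsilon(h)+o_P(1)$, where $\epsilon(h)\to0$ as $h\to\infty$.
\end{cor}

\textbf{Discussion of the assumptions.} Assumption 2 makes the expected number of paths leaving a vertex independent of its label. It also makes a high degree uninformative about the label, which we turn to our advantage. The eigenvalues may be repeated, because we follow a subspace and never single out an eigenvector. The arXiv version of \cite{ALS} leaves this case open. As in \cite{ALS}, the equality $|\mu_{r_0+1}|=\sqrt{\mu_1}$ is allowed.

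\section{Algorithm}
The parameters are
\[
k=\lceil M\rceil,\qquad L=\lceil(\log n)^{1/3}\rceil,\qquad p=L^{-6},\qquad \alpha=1-2(L^3+2)p .
\]
Note that $\sqrt n\le e^{L^3/2}$, that $L^{O(L^2)}=n^{o(1)}$, and that $\alpha^{L^2}\to1$. The algorithm has four steps.

\medskip\noindent
1. Split the edges into a base graph $G_0$, which keeps almost all of them, and many thin layers.\\
2. Choose a number of rounds $J$.\\
3. Run $J$ rounds of subspace iteration. A round makes one step in a new layer and $L$ non-backtracking steps in $G_0$. The result assigns a short vector to every vertex.\\
4. Average these vectors over the neighbors of high degree vertices, and build $\hat Q$ from the averages.

\medskip
\textbf{Some discussion.} A round multiplies the signal along $f_i$ by about $\mu_i^L$. Because its layer is new, it creates noise of size about $\|T\|_F/\sqrt{pn}\approx L^3q^{L/2}$, where $T$ counts the non-backtracking walks of length $L$. The factor $L^3$ is the price of using a thin layer, and it is negligible against $(|\mu_i|/\sqrt q)^L$ exactly when $|\mu_i|>\sqrt q$. The walks are short enough that all configurations containing a cycle can be discarded by a crude count.

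\begin{algorithm}[H]
\caption{Graphon Estimation with Fresh Edges}\label{alg}
\begin{algorithmic}[1]
\INPUT $G$, $M$
\OUTPUT $\hat Q$
\State $G_0,A_1,\dots,A_{L^3},A',A'',\hat q\gets$ \Call{Sample\_Splitting}{$G$}
\State \textbf{if} $\hat q\le1+1/L$ \textbf{then return} $\hat Q=0$
\State $J\gets$ \Call{Number\_Of\_Rounds}{$G_0$}
\State $K,Y\gets$ \Call{Subspace\_Iteration}{$G_0,A_1,\dots,A_J$}
\State \Return $\hat Q\gets$ \Call{Graphon\_Estimation}{$Y,A',A''$}
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Function} \textproc{Sample\_Splitting}\\
There are $L^3+2$ layers, which are directed graphs on $[n]$ with adjacency matrices $A_1,\dots,A_{L^3},A',A''$. Independently, put each edge of $G$ in $G_0$ with probability $\alpha$, and otherwise in a uniformly chosen layer with a uniformly chosen orientation. Each choice of layer and orientation thus has probability $p$. Set $\hat q=2|E(G_0)|/n$.

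\medskip
\noindent\textbf{Function} \textproc{Number\_Of\_Rounds}\\
Let $t=\lceil\sqrt{\log L}\rceil$, and let $c_j$ be $2j$ times the number of $j$-cycles in $G_0$. Let $\lambda$ be the smallest eigenvalue exceeding $t$ of the matrix $\Gamma=\hat q^{-t}(c_{2t+b+b'})_{b,b'\in[k]}$. Set $J=\min\{L^3,\lceil4tL^2/\log\lambda\rceil\}$, or $J=L^3$ if there is no such eigenvalue.

This function serves only the running time. One may skip it and take $J=L^3$, which gives a consistent estimator in time $O(n\log^{4/3}n)$.

\medskip
\noindent\textbf{Function} \textproc{Subspace\_Iteration}\\
A walk $(v_0,\dots,v_\ell)$ is non-backtracking if $v_{i+2}\ne v_i$ for all $i$. Let $T_\ell(u,v)$ be $\alpha^{-\ell}$ times the number of such walks of length $\ell$ from $u$ to $v$ in $G_0$. The matrix $T_\ell$ is symmetric. Write $\orth(Z)$ for the $n\times k$ orthonormal factor in a QR factorization of an $n\times k$ matrix $Z$. Draw an $n\times k$ matrix $\Omega$ of independent standard Gaussians, and compute
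\[
Y_0=\orth(T_{L^2}\Omega),\qquad Y_j=\orth(B_jY_{j-1})\quad(j\le J),\qquad\text{where } B_j=T_LA_j/p .
\]
Let $K$ be the number of singular values of $B_JY_{J-1}$ exceeding $L^7\hat q^{L/2}$. Let $Y$ consist of the first $K$ columns of $Y_J$.

\medskip
\noindent\textbf{Function} \textproc{Graphon\_Estimation}\\
Call $w$ a \emph{hub} if $\sum_vA''_{wv}=L$, and list the hubs as $w_1,\dots,w_m$. Let $y_v\in\R^K$ be $\sqrt n$ times the $v$-th row of $Y$. Set
\[
z_w=\frac{\hat q}{L}\sum_vA''_{wv}\,y_v,\qquad S=\frac{Y^\top(A'+A'^\top)Y}{2p},\qquad
\hat Q(x,x')=z_{w_{\lceil mx\rceil}}^\top S^{-1}z_{w_{\lceil mx'\rceil}} .
\]
Return $0$ if $K=0$, $m=0$ or $S$ is singular.

\medskip
\textbf{Complexity.} With high probability $|E|=O(n)$. To compute $T_\ell y$, use the following recursion on the oriented edges of $G_0$:
\[
\psi_1(u,v)=y(v),\qquad\psi_{s+1}(u,v)=\sum_{w\sim v}\psi_s(v,w)-\psi_s(v,u),\qquad (T_\ell y)(u)=\alpha^{-\ell}\sum_{v\sim u}\psi_\ell(u,v).
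\]
This costs $O(\ell n)$, so the iteration costs $O(nL^2+nLJ)$. By Lemma~\ref{l:rounds} below, this is $O(n\log n)$. The cycles are counted by listing all paths of length at most $2t+2k$, at expected cost $ne^{O(t)}=o(nL)$. Everything else costs $O(n)$, with $\hat Q$ stored as $S^{-1}$ and the vectors $z_w$.

\section{Proof Outline}
We state five lemmas here and prove them in Sections~\ref{s:proofs} and~\ref{s:walks}. Constants may depend on $Q$ and $M$, and $n$ is large. We write w.h.p.\ for ``with probability tending to $1$'', and use $O_P$ and $o_P$ for boundedness and convergence to $0$ in probability. For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ the Frobenius norm and $\sigma_i$ the $i$-th largest singular value. Let $P$ be the $n\times n$ matrix with entries $P_{uv}=Q(X_u,X_v)/n$, so that $\|P\|\le M$.

\begin{lem}\label{l:split}
Given $X$, the split graph is within total variation distance $O(L^{-3})$ of the following model. The edges of $G_0$ and all entries of all layers are independent. The edge $\{u,v\}$ is in $G_0$ with probability $\alpha P_{uv}$, and the $(u,v)$ entry of each layer is Poisson with mean $pP_{uv}$, also for $u=v$.
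\end{lem}

We work in this model from now on. For a layer $A$, the entries of $W=A/p-P$ are independent and centered given $X$, with variance at most $M/(pn)$. Hence, conditionally on everything except $A$, for any matrices $C_1,C_2$ fixed by the conditioning,
\begin{equation}\label{e:noise}
\E\|C_1WC_2\|_F^2\le\frac{M}{pn}\|C_1\|_F^2\|C_2\|_F^2 .
\end{equation}

The count $|E(G_0)|$ has mean $\alpha q(n-1)/2$ and variance $O(n)$, so $\hat q=q+O_P(L^{-3})$. If $q\le1$, then $r_0=0$ and the algorithm returns $Q_0=0$ w.h.p. So assume $q>1$, in which case it passes line 2 w.h.p. Put
\[
r=r_0\ge1,\qquad\gamma=\log(|\mu_r|/\sqrt q)>0,\qquad\Lambda=\operatorname{diag}(\mu_1,\dots,\mu_r),\qquad f=(f_1,\dots,f_r)^\top .
\]
Since $rq<\sum_i\mu_i^2=\iint Q^2\le Mq$, we have $r<k$. For $i\le r$, choose the version of $f_i$ for which $\mu_if_i(x)=\int Q(x,y)f_i(y)\,dy$ at every $x$. It is bounded. Define
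\[
F=\big(f_i(X_v)/\sqrt n\big)_{v\in[n],\,i\in[r]},\qquad R=P-F\Lambda F^\top .
\]
By the law of large numbers, $F^\top F\toP I$. The next lemma contains all that we need to know about $T_\ell$.

\begin{lem}\label{l:walks}
There is a constant $C\ge1$ such that, for $\ell\in\{L,L^2\}$,
\begin{enumerate}
\item[(a)] $\|T_\ell\|_F=O_P(\sqrt n\,q^{\ell/2})$;
\item[(b)] $\|T_\ell F\Lambda^{-\ell}\|_F=O_P(1)$ and $\|T_\ell R\|_F=O_P(\sqrt\ell\,q^{\ell/2})$;
\item[(c)] $\|PT_\ell F-F\Lambda^{\ell+1}\|_F=O_P(\ell^{C\ell}n^{-1/2})$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l:rounds}
$J/L^2\toP2/\gamma$.
\end{lem}

For consistency we use only that $J$ is a function of $G_0$ and that $L^2/\gamma+1\le J\le L^3$ w.h.p. In the analysis, $Y$ denotes the first $r$ columns of $Y_J$, and $H=F^\top Y$. The next lemma shows that this is w.h.p.\ the matrix $Y$ of the algorithm. It also shows that $Y$ sees all of the top $r$ eigenfunctions and almost nothing of the rest of $Q$.

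\begin{lem}\label{l:iter}
W.h.p.\ $K=r$ and $H$ is invertible. Moreover $\|H^{-1}\|=O_P(1)$ and $\|RY\|=o_P(1)$.
\end{lem}

Finally, the hubs supply samples of $f$, up to one linear change of coordinates.

\begin{lem}\label{l:hubs}
For every bounded measurable $\varphi:[0,1]\to\R$,
\[
\frac1m\sum_{w\text{ hub}}\varphi(X_w)\toP\int_0^1\varphi,\qquad\text{and}\qquad
\frac1m\sum_{w\text{ hub}}\|z_w-H^\top\Lambda f(X_w)\|^2\toP0 .
\]
\end{lem}

Since $S\approx H^\top\Lambda H$, the unknown matrix $H$ cancels in $z_w^\top S^{-1}z_{w'}$. What remains is $f(X_w)^\top\Lambda f(X_{w'})=Q_r(X_w,X_{w'})$.

\section{Proofs}\label{s:proofs}
\subsection{Sample Splitting}
\begin{proof}[Proof of Lemma~\ref{l:split}]
Fix a pair $u\ne v$, and put $\theta=P_{uv}$ and $\beta=1-\alpha=O(L^{-3})$. In the split graph, the pair carries nothing, only an edge of $G_0$, or only a specified one of the $\beta/p$ possible arcs, with respective probabilities $1-\theta$, $\alpha\theta$ and $p\theta$. In the independent model these probabilities are
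\[
(1-\alpha\theta)e^{-\beta\theta}\ge1-\theta,\qquad\alpha\theta e^{-\beta\theta}\ge\alpha\theta-\beta\theta^2,\qquad p\theta(1-\alpha\theta)e^{-\beta\theta}\ge p\theta-p\theta^2 .
\]
So the two laws are at distance at most $2\beta\theta^2$, and the sum over all pairs is at most $\beta M^2$. The independent model contains a loop with probability at most $\beta M$.
\end{proof}

\subsection{Subspace Iteration}
\begin{proof}[Proof of Lemma~\ref{l:iter}]
Continue the recursion for $Y_j$ up to $j=L^3$. Let $V_j$ be the span of the first $r$ columns of $Y_j$, and let
\[
\kappa_j=\sup_{0\ne y\in V_j}\frac{\|y\|}{\|F^\top y\|},\qquad\bar\kappa=\sqrt n\,e^{-\gamma L^2/2}.
\]
Then $\bar\kappa\to\infty$. If $B_j$ is injective on $V_{j-1}$, then $V_j=B_jV_{j-1}$. Write $T=T_L$ and $U=TF\Lambda^{-L}$, so that $\|U\|_F=O_P(1)$ by Lemma~\ref{l:walks}(b).

\medskip
\emph{Step 1: one round.} With $W_j=A_j/p-P$, we have the identities
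\begin{align*}
B_j&=U\Lambda^{L+1}F^\top+TR+TW_j,\\
F^\top B_j&=\Lambda^{L+1}F^\top+(PTF-F\Lambda^{L+1})^\top+F^\top TW_j .
\end{align*}
The matrices $F$, $T$ and $Y_{j-1}$ are determined without looking at $A_j$. For $C_1\in\{T,F^\top T\}$, the bound \eqref{e:noise} and Markov's inequality therefore give
\[
\mathbb{P}\big(\|C_1W_jY_{j-1}\|_F>L^5n^{-1/2}\|C_1\|_F\big)\le MkL^{-4}.
\]
Take a union bound over $j\le L^3$, and apply Lemma~\ref{l:walks} and $\|F^\top T\|_F\le q^L\|U\|_F$. We find that w.h.p., for all $j\le L^3$ and all $y$ in the range of $Y_{j-1}$, the vector $a=\Lambda^{L+1}F^\top y$ satisfies
\begin{equation}\label{e:round}
\|B_jy-Ua\|\le L^6q^{L/2}\|y\|,\qquad\|F^\top B_jy-a\|\le L^{(C+1)L}n^{-1/2}\|y\| .
\end{equation}

\emph{Step 2: the start.} Let $\tilde T=T_{L^2}$, and let $\Omega_r$ consist of the first $r$ columns of $\Omega$. By Lemma~\ref{l:walks}(a), $\|\tilde T\Omega_r\|_F=O_P(\sqrt n\,q^{L^2/2})$. By Lemma~\ref{l:walks}(c), w.h.p.
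\[
\sigma_r(\tilde TF)\ge\sigma_r(P\tilde TF)/M\ge|\mu_r|^{L^2}/(2M).
\]
Factor $\tilde TF=\Theta\Sigma$, where $\Theta$ has $r$ orthonormal columns and $\Sigma$ is $r\times r$. Then $F^\top\tilde T\Omega_r=\Sigma^\top(\Theta^\top\Omega_r)$. The matrix $\Theta^\top\Omega_r$ is a standard $r\times r$ Gaussian matrix, so its inverse is $O_P(1)$. Hence w.h.p.\ $V_0$ is the range of $\tilde T\Omega_r$, and
\[
\kappa_0\le\frac{\|\tilde T\Omega_r\|}{\sigma_r(F^\top\tilde T\Omega_r)}=O_P\big(\sqrt n\,e^{-\gamma L^2}\big).
\]

\emph{Step 3: contraction.} Work on the event that \eqref{e:round} holds, $\kappa_0\le\bar\kappa$, $4\|U\|\le\bar\kappa$ and $\|F\|\le2$. It holds w.h.p. Suppose that $\kappa_{j-1}\le\bar\kappa$, and let $0\ne y\in V_{j-1}$. Then $\|y\|\le\kappa_{j-1}|\mu_r|^{-L}\|a\|$. Since $L^6e^{-\gamma L/2}\to0$ and $L^{(C+1)L+1}e^{-\gamma L^2/2}\to0$, the bounds \eqref{e:round} give
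\begin{equation}\label{e:rel}
\|B_jy-Ua\|\le\tfrac12e^{-\gamma L/2}\kappa_{j-1}\|a\|,\qquad\|F^\top B_jy-a\|\le\|a\|/L .
\end{equation}
In particular $\|F^\top B_jy\|\ge\|a\|/2>0$. So $B_j$ is injective on $V_{j-1}$, and
\[
\kappa_j\le2\|U\|+e^{-\gamma L/2}\kappa_{j-1}\le\bar\kappa .
\]
By induction, \eqref{e:rel} holds for all $j\le L^3$, and $\kappa_j\le4\|U\|+e^{-\gamma Lj/2}\sqrt n$. The last term is at most $1$ once $j\ge L^2/\gamma$. By Lemma~\ref{l:rounds}, both $\kappa_{J-1}$ and $\kappa_J=\|H^{-1}\|$ are therefore $O_P(1)$.

\medskip
\emph{Step 4: the last round.} Every $y'\in V_J$ equals $B_Jy$ for some $y\in V_{J-1}$, and then $\|a\|\le2\|F^\top y'\|\le4\|y'\|$. We have
\[
Ry'=P(y'-Ua)+(PU-F\Lambda)a+F\Lambda(a-F^\top y').
\]
By \eqref{e:rel} and Lemma~\ref{l:walks}(c), each term has norm $o_P(1)\|a\|$, uniformly in $y'$. Thus $\|RY\|=o_P(1)$.

For $y\in V_{J-1}$ we also have $\|B_Jy\|\ge\|a\|/4\ge|\mu_r|^L\|y\|/(4\kappa_{J-1})$. On the other hand, by \eqref{e:round}, $B_JY_{J-1}$ is within $L^6q^{L/2}$ of a matrix of rank at most $r$. Therefore
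\[
\sigma_r(B_JY_{J-1})\ge\frac{e^{\gamma L}q^{L/2}}{4\kappa_{J-1}},\qquad\sigma_{r+1}(B_JY_{J-1})\le L^6q^{L/2}.
\]
Since $(\hat q/q)^L\toP1$, w.h.p.\ the threshold $L^7\hat q^{L/2}$ lies strictly between these two bounds, and $K=r$.
\end{proof}

\subsection{Hubs}
\begin{proof}[Proof of Lemma~\ref{l:hubs}]
Let $d_w=\sum_vP_{wv}\le M$. By Assumption 2 and Hoeffding's inequality given $X_w$, w.h.p.\ $\max_w|d_w-q|\le n^{-1/3}$. Condition on everything except $A''$, and suppose that this event holds. The out-degrees in $A''$ are independent and Poisson with means $pd_w$. So the vertices are hubs independently, each with probability $(1+o(1))\pi_n$ uniformly, where
\[
\pi_n=e^{-pq}(pq)^L/L!=n^{-o(1)}.
\]
Hence $(n\pi_n)^{-1}\sum_{w\text{ hub}}\varphi(X_w)$ has conditional mean $n^{-1}\sum_w\varphi(X_w)+o(1)$ and conditional variance $O(1/(n\pi_n))$. It therefore converges to $\int\varphi$ in probability. The case $\varphi=1$ gives $m/(n\pi_n)\toP1$, and the first claim follows.

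Given that $w$ is a hub, its $L$ out-neighbors, counted with multiplicity, are i.i.d.\ with law $(P_{wv}/d_w)_v$. So $\tilde z_w=(d_w/\hat q)z_w$ has mean
\[
\sum_vP_{wv}y_v=H^\top\Lambda f(X_w)+\sqrt n\,(RY)^\top e_w ,
\]
where $e_w$ is the $w$-th coordinate vector. Since $\sum_v\|y_v\|^2=nr$, the variances of its coordinates sum to at most $(d_w/L)\sum_vP_{wv}\|y_v\|^2\le M^2r/L$. Summing over $w$, we get the conditional bound
\[
\E\Big[\frac1{n\pi_n}\sum_{w\text{ hub}}\|\tilde z_w-H^\top\Lambda f(X_w)\|^2\Big]\le2\Big(\|RY\|_F^2+\frac{M^2r}{L}\Big).
\]
The right side is $o_P(1)$ by Lemma~\ref{l:iter}. We may replace $\tilde z_w$ by $z_w$, because $\max_w|\hat q/d_w-1|\toP0$, $f$ is bounded and $\|H\|\le\|F\|=O_P(1)$.
\end{proof}

\subsection{Graphon Estimation}\label{s:final}
\begin{proof}[Proof of Theorem~\ref{t:main}]
The running time was bounded in Section 3. By \eqref{e:noise} for the layer $A'$ and by Lemma~\ref{l:iter},
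\[
S=Y^\top PY+o_P(1)=H^\top\Lambda H+o_P(1).
\]
As $\|H^{-1}\|=O_P(1)$, we get $(H^\top)^{-1}SH^{-1}\toP\Lambda$. So $S$ is invertible w.h.p., and $\hat\Lambda:=\Lambda HS^{-1}H^\top\Lambda\toP\Lambda$.

Reorder the hubs so that $X_{w_1}\le\dots\le X_{w_m}$. This replaces $\hat Q$ by $\hat Q^\phi$ for a measure preserving map $\phi$. Put
\[
\xi(x)=X_{w_{\lceil mx\rceil}},\qquad\hat f(x)=(H^\top\Lambda)^{-1}z_{w_{\lceil mx\rceil}},\qquad\text{so that}\quad\hat Q^\phi(x,x')=\hat f(x)^\top\hat\Lambda\hat f(x').
\]
The second claim of Lemma~\ref{l:hubs} gives $\|\hat f-f\circ\xi\|_2\toP0$. The first claim, applied to indicators of intervals, shows that the empirical distribution function of the hub labels converges to the uniform one. By monotonicity, $\sup_x|\xi(x)-x|\toP0$. For any continuous $g:[0,1]\to\R^r$, it follows that
\[
\|f\circ\xi-f\|_2\le\|(f-g)\circ\xi\|_2+\|g\circ\xi-g\|_2+\|g-f\|_2\toP2\|f-g\|_2 ,
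\]
where the first term is handled by Lemma~\ref{l:hubs} with $\varphi(x)=\|f(x)-g(x)\|^2$. Continuous functions are dense in $L_2$, so $\|\hat f-f\|_2\toP0$. Since $Q_r(x,x')=f(x)^\top\Lambda f(x')$, we conclude that $\|\hat Q^\phi-Q_r\|_2\toP0$.
\end{proof}

\subsection{Number of Rounds}
\begin{proof}[Proof of Lemma~\ref{l:rounds}]
Let $2t+2\le j\le2t+2k$, so that $M^j=L^{o(1)}$. Then
\[
\E c_j=\alpha^j\big(1-O(j^2/n)\big)\sum_i\mu_i^j=\sum_i\mu_i^j+o(1)=O(q^j).
\]
Vertex-disjoint cycles occur independently. Two distinct $j$-cycles that share a vertex form a graph with more edges than vertices. There are at most $(2j)^{2j}$ such graphs up to isomorphism, so the expected number of these pairs is at most $j^{O(j)}/n$. Hence $\operatorname{Var}c_j\le2j\,\E c_j+o(1)=O(tq^{2t})$. Also $\sum_{i>r}|\mu_i|^j\le M^2q^{j/2-1}=O(q^t)$. With $\mathbf v_i=(\mu_i,\dots,\mu_i^k)^\top$, this gives
\[
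(\hat q/q)^t\,\Gamma=\sum_{i\le r}(\mu_i^2/q)^t\,\mathbf v_i\mathbf v_i^\top+O_P(\sqrt t).
\]
Group equal eigenvalues together. The sum becomes $\mathcal VD\mathcal V^\top$, where $\mathcal V$ is a fixed Vandermonde matrix of full column rank and $D$ is diagonal with smallest entry of order $e^{2\gamma t}$. So the sum is positive semidefinite, and its smallest nonzero eigenvalue is of order $e^{2\gamma t}$. By Weyl's inequality, $\log\lambda=2\gamma t+O_P(1)$, which proves the lemma.
\end{proof}

\subsection{Proof of the Corollaries}
In Corollary~\ref{c:1} we have $Q_{r_0}=Q$. For Corollary~\ref{c:2}, the eigenvalue $h\mu_i$ of $hQ$ is above the threshold exactly when $\mu_i^2>\mu_1/h$. So we may take $\epsilon(h)^2=\sum_{i:\,\mu_i^2\le\mu_1/h}\mu_i^2$, which tends to $0$ because $\sum_i\mu_i^2<\infty$.\qed

\section{Proof of Lemma~\ref{l:walks}}\label{s:walks}
\subsection{Counting Shapes}
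Write $T=T_\ell$ and $\eta=\ell^{C_0\ell}/n=o(1)$, for a large constant $C_0$. Let $\E_x$ denote expectation given $X_1=x$. For a function $h$, let $\mathbf h=(h(X_v)/\sqrt n)_{v\in[n]}$.

\begin{lem}\label{l:shapes}
Uniformly over $x\in[0,1]$ and over functions $g,h$ bounded by a given constant,
\begin{align}
\E_x\|T\|_F^2/n&=\alpha^{-\ell}q^\ell+O(\eta),\label{e:s1}\\
\E_x\|T\mathbf h\|^2&=\sum_{s=0}^\ell\alpha^{s-\ell}q^{\ell-s}\|Q^sh\|_2^2+O(\eta),\label{e:s2}\\
\E_x(\mathbf g^\top T\mathbf h)^b&=\langle g,Q^\ell h\rangle^b+O(\eta),\qquad b=1,2.\label{e:s3}
\end{align}
\end{lem}

\begin{proof}
Each left side is a sum over one or two non-backtracking walks of length $\ell$ in the complete graph on $[n]$. The summand is the indicator that the walks lie in $G_0$, times values of $g$ or $h$ at their ends, times a normalization. Group the terms by \emph{shape}, that is, by which positions along the walks carry the same vertex. There are at most $(2\ell+2)^{2\ell+2}$ shapes.

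Consider a shape whose walks together cover $\mathsf v$ vertices and $\mathsf e$ edges. Let $\mathcal I=O(M^{2\ell})$ be the integral over $[0,1]^{\mathsf v}$ of the product of $Q$ over these edges, times the end values. The shape has $n^{\mathsf v}(1-O(\ell^2/n))$ realizations that avoid vertex $1$, each with expectation $(\alpha/n)^{\mathsf e}\mathcal I$. It has at most $\mathsf vn^{\mathsf v-1}$ others, each with expectation $O((M/n)^{\mathsf e})$. Before normalization, its contribution is therefore
\[
n^{\mathsf v-\mathsf e}\big(\alpha^{\mathsf e}\mathcal I+O(\ell^2M^{2\ell}/n)\big).
\]
The normalization is $\alpha^{-\ell}$ for each walk, times $n^{-2}$ in \eqref{e:s3} with $b=2$ and $n^{-1}$ in the other cases. In each case the exponent of $1/n$ is the largest possible number of components of the shape. A component has $\mathsf v-\mathsf e\le1$, with equality only for a tree. So, up to a total error $O(\eta)$, only forests with that many components contribute. In a forest, a non-backtracking walk is a path. This leaves the following shapes.

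In \eqref{e:s1} the two walks share both ends, so they are the same path. By Assumption 2, $\mathcal I=q^\ell$.

In \eqref{e:s2} the two walks share their start. So for some $0\le s\le\ell$ they agree for $\ell-s$ steps and are disjoint afterwards, and $\mathsf e=\ell+s$. Each branch integrates to $Q^sh$ at the branching point, and the common part integrates to $q^{\ell-s}$. Thus $\mathcal I=q^{\ell-s}\|Q^sh\|_2^2$.

In \eqref{e:s3} the walks are $b$ disjoint paths, and $\mathcal I=\langle g,Q^\ell h\rangle^b$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:walks}}
By Markov's inequality it suffices to bound the expected squared norms. Recall that $\alpha^{-\ell}\to1$. Part (a) is \eqref{e:s1}.

For (b), take $h=f_i$ with $i\le r$ in \eqref{e:s2}. The sum is at most $2\mu_i^{2\ell}/(1-q/\mu_i^2)$, which gives the first bound. Next take $h=(Q-Q_r)(\cdot,x)$. This function is bounded uniformly in $x$ and orthogonal to $f_1,\dots,f_r$, so $\|Q^sh\|_2^2\le q^s\|h\|_2^2$. Given $X_1=x$, the first column of $R$ is $\mathbf h/\sqrt n$. As the vertices are exchangeable,
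\[
\E\|TR\|_F^2=\int_0^1\E_x\|T\mathbf h\|^2\,dx=O(\ell q^\ell).
\]

For (c), take $g=Q(x,\cdot)$ and $h=f_i$, so that $\langle g,Q^\ell h\rangle=\mu_i^{\ell+1}f_i(x)=O(M^\ell)$. Given $X_1=x$, the $(1,i)$ entry of $PTF-F\Lambda^{\ell+1}$ equals
\[
n^{-1/2}\big(\mathbf g^\top T\mathbf h-\langle g,Q^\ell h\rangle\big).
\]
By \eqref{e:s3}, its second moment is $O(M^\ell\eta/n)$. By exchangeability, the sum over all $nr$ entries is $O(M^\ell\eta)=\ell^{O(\ell)}/n$.\qed

\begin{thebibliography}{99}
\bibitem{ALS} E.~Abbe, S.~Li and A.~Sly. Learning sparse graphons and the generalized Kesten--Stigum threshold. arXiv:2006.07695 (2020); \emph{Ann. Statist.} 51 (2023), 599--623. Our comparisons refer to the arXiv version.
\bibitem{AS} E.~Abbe and C.~Sandon. Detection in the stochastic block model with multiple clusters: proof of the achievability conjectures, acyclic BP, and the information-computation gap. arXiv:1512.09080.
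\bibitem{BLM} C.~Bordenave, M.~Lelarge and L.~Massouli\'e. Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs. \emph{Ann. Probab.} 46 (2018).
\bibitem{BCCG} C.~Borgs, J.~Chayes, H.~Cohn and S.~Ganguly. Consistent nonparametric estimation for heavy-tailed sparse graphs. arXiv:1508.06675.
\bibitem{CS} B.~Chin and A.~Sly. Optimal recovery of block models with $q$ communities. arXiv:2010.10672.
\bibitem{DM} D.~Dong and T.~McKenzie. Bethe Hessian recovery through the Kesten--Stigum regime. arXiv:2610.41802.
\bibitem{GLZ} C.~Gao, Y.~Lu and H.~Zhou. Rate-optimal graphon estimation. \emph{Ann. Statist.} 43 (2015).
\bibitem{HP} M.~Hardt and E.~Price. The noisy power method: a meta algorithm with applications. arXiv:1311.2495.
\bibitem{HHMRS} S.~Hopkins, Y.~Hua, S.~Mohanty, A.~Rajaraman and D.~Steurer. Optimal robust community detection. arXiv:2611.25157.
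\bibitem{JNS} P.~Jain, P.~Netrapalli and S.~Sanghavi. Low-rank matrix completion using alternating minimization. \emph{STOC} 2013.
\bibitem{KS} H.~Kesten and B.~Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37 (1966).
\bibitem{KTV} O.~Klopp, A.~Tsybakov and N.~Verzelen. Oracle inequalities for network models and sparse graphon estimation. \emph{Ann. Statist.} 45 (2017).
\bibitem{Krz} F.~Krzakala, C.~Moore, E.~Mossel, J.~Neeman, A.~Sly, L.~Zdeborov\'a and P.~Zhang. Spectral redemption in clustering sparse networks. \emph{PNAS} 110 (2013).
\bibitem{Mas} L.~Massouli\'e. Community detection thresholds and the weak Ramanujan property. \emph{STOC} 2014.
\bibitem{MNS15} E.~Mossel, J.~Neeman and A.~Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem{MNS16} E.~Mossel, J.~Neeman and A.~Sly. Belief propagation, robust reconstruction and optimal recovery of block models. \emph{Ann. Appl. Probab.} 26 (2016).
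\bibitem{MNS18} E.~Mossel, J.~Neeman and A.~Sly. A proof of the block model threshold conjecture. \emph{Combinatorica} 38 (2018).
\bibitem{SM} L.~Stephan and L.~Massouli\'e. Non-backtracking spectra of weighted inhomogeneous random graphs. arXiv:2004.07408.
\bibitem{WS} C.~Williams and M.~Seeger. Using the Nystr\"om method to speed up kernel machines. \emph{NIPS} 2000.
\end{thebibliography}

\end{document}
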